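\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\C{\mathbf{C}}
\def\F{\mathbf{F}}
\def\G{\mathbf{G}}
\def\P{\mathbf{P}}
\def\A{\mathbf{A}}
\def\H{\mathrm{H}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\dv}{div}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\nr}{\mathrm{nr}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
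\newtheorem{pg}[theorem]{}
\numberwithin{equation}{theorem}

\begin{document}

\title{Fields that are not $n$-Brauertsch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a negative answer, for finite coefficients, to the question of Krashen, Lieblich and Shin on specialization in higher Galois cohomology. Over finite, $p$-adic and number fields, we construct classes of degree $n$ on smooth projective varieties which are non-zero at the generic point but vanish at every point of dimension up to roughly $n^2/2$. The main ingredient is a vanishing theorem for unramified symbols over finite fields, in degrees far below the range of Kato's conjecture.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the following problem.

\begin{question}
Let $X$ be a variety and let $\alpha\in\H^n(X,\mu_t)$ be non-zero at the generic point. How large must $\dim X$ be to guarantee that $\alpha$ is non-zero at some point of codimension $1$?
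\end{question}

Krashen, Lieblich and Shin \cite{KLS} phrase this in terms of fields.

\begin{definition}\label{def}
A field $F$ is \emph{$n$-Brauertsch} if, for every smooth connected curve $S$ over $F$, every $t$ invertible in $F$ and every finite set of classes in $\H^n(S,\mu_t)$, there are infinitely many closed points of $S$ at which each class has the same order as at the generic point. It is \emph{$n$-Hilbertian} if this holds for a single class on an open subset of $\P^1_F$, with rational points in place of closed points.
\end{definition}

They prove such a statement for Brauer classes over function fields in at least $3$ variables over a perfect field, and they ask whether $n+1$ variables suffice in degree $n$. We show that both forms of the question have a negative answer, and that no bound of the shape $n+c$ is correct.

\begin{theorem}\label{main}
\begin{enumerate}
\item Let $k$ be a finite or $p$-adic field and $n\geq5$, or let $k$ be a number field and $n\geq8$. Then $k(t_1,\dots,t_m)$ is not $n$-Brauertsch for some $m\geq n+1$. One can take $m>\binom{n-1}{2}$ in the first case and $m>\binom{n-3}{2}$ in the second.
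\item For every prime $p$ and every integer $c$, there are an integer $n$ and a finitely generated extension of $\F_p$ of transcendence degree at least $n+c$ which is not $n$-Hilbertian.
\end{enumerate}
\end{theorem}

\begin{remark}\label{coeff}
In \cite{KLS} the definition is stated with $\G_m$-coefficients, and $\mu_t$ is then treated as an interchangeable choice. Our results concern $\mu_t$, and we make no claim about the images of our classes with $\G_m$-coefficients. We compare orders with the generic point in order to exclude formal counterexamples, such as cup products with $c_1(\mc O_{\P^1}(1))$.
\end{remark}

\subsection*{Background and existing literature}

Specialization of Brauer classes on $\P^1$ was studied by Fein, Saltman and Schacher \cite{FSS}. The results of \cite{KLS} apply to all curves and come from a Grothendieck--Lefschetz theorem. When the degree is close to the dimension, specialization can fail because the residue fields have small cohomological dimension; see \cite{AS} for related examples with quadratic forms. The degrees in Theorem \ref{main} are far from that range.

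Let $X$ be a smooth projective variety of dimension $d\geq1$ over a finite field. The top-degree case of Kato's conjecture \cite{Kato} says that $\H^{d+1}_{\nr}(X,\mu_t^{\otimes d})=0$. For $t$ prime to the characteristic this is a theorem of Kerz--Saito \cite{KS} and Jannsen \cite{Jannsen}. Lower degrees are much less understood. The case of degree $3$ on threefolds is a question of Colliot-Th\'el\`ene and Kahn \cite[Question 5.4]{CTK}, on which Scavia and Suzuki have recently made progress \cite{SS26}. In dimensions $5$ and $4$, non-zero unramified classes of degree $3$ were constructed in \cite{Pirutka} and \cite{SS22}.

\subsection*{Our results}

\begin{notation}
Fix a prime $\ell$ and write $\H^i(-)$ for \'etale cohomology with coefficients in $\Z/\ell$. A \emph{base ring} is a henselian regular local ring $R$ whose residue field $\kappa$ is finite, has characteristic different from $\ell$, and contains $\mu_\ell$. The case $R=\kappa$ is allowed. We fix an isomorphism $\mu_\ell\simeq\Z/\ell$. Let $R'/R$ be the unramified extension of degree $\ell$ and let $\chi\in\H^1(R)$ be a generator. For an $R$-scheme $Y$, put $Y_0=Y\otimes_R\kappa$ and $Y'=Y\otimes_RR'$. For a field $K$ over $R$ and $a_i\in K^\times$, put
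\[
[a_1,\dots,a_r]=\chi\cup(a_1)\cup\dots\cup(a_r)\in\H^{r+1}(K).
\]
Finally, put $D(r)=1+\binom r2$. The dimension of a point is the dimension of its closure.
\end{notation}

\begin{theorem}\label{vanishing}
Let $R$ be a base ring and let $r\geq1$. Let $Y$ be an integral projective $R$-scheme whose generic and closed fibers have the same dimension $d\leq D(r)$, and let $K$ be its function field. Suppose that the divisors of $a_1,\dots,a_r\in K^\times$ are norms of Cartier divisors on $Y'$. Then $[a_1,\dots,a_r]=0$.

In particular, $\chi\cup x_1\cup\dots\cup x_r$ vanishes at the generic point of $Y$ for all $x_1,\dots,x_r\in\H^1(Y)$.
\end{theorem}

The last assertion follows because $x_i$ is generically the class of a function whose divisor is $\ell$ times a Cartier divisor. For smooth varieties over $\kappa$, Kato's conjecture gives the theorem when $d\leq r$. The arithmetic of $\kappa$ is essential: by a result of Gabber \cite{Gabber}, there are complex projective $r$-folds on which $x_1\cup\dots\cup x_r$ is generically non-zero, so the analogue over $\C((t))$ already fails for $d=r$.

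On Godeaux--Serre varieties of large dimension the same classes are generically non-zero. This leads to the following result, which implies Theorem \ref{main}(1).

\begin{theorem}\label{classes}
Let $r\geq1$. Let $k$ be a finite extension of $\F_p$ or $\Q_p$ with $p\neq\ell$, and put $n=r+1$; or let $k$ be a number field, and put $n=r+3$. There are a smooth connected projective $k$-scheme $X$ and a class $\alpha\in\H^n(X,\mu_\ell)$ which is non-zero at the generic point and zero at every point of dimension at most $D(r)$.
\end{theorem}

The proof of Theorem \ref{vanishing} is by induction on $r$. After changing the $a_i$ by norms, we fiber $Y$ over $\A^{r-1}$ by their elementary symmetric functions of degrees $2,\dots,r$. By induction, the shorter symbol $\sigma=[a_1/a_r,\dots,a_{r-1}/a_r]$ dies over an \'etale neighborhood of the origin; this is why we must allow base rings of any dimension. A norm from that neighborhood gives a function $f$, close to $a_1+\dots+a_r$, with $\sigma\cup(f)=0$. In Section \ref{sec-top} we show that $\sigma\cup(f)=[a_1,\dots,a_r]$ for every such $f$.

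\subsection*{Local-to-global consequences}

\begin{corollary}\label{hasse}
In the situation of Theorem \ref{classes}, there are a finitely generated extension $K/k$ of transcendence degree greater than $D(r)$ and a non-zero class in $\H^n(K,\mu_\ell)$ which vanishes over the henselization at every non-trivial valuation of $K/k$.
\end{corollary}

If $k$ is finite and $\ell=2$, the class is a symbol. We thus obtain an anisotropic quadratic form of dimension $2^n$, over a function field in more than $1+\binom{n-1}2$ variables, which is hyperbolic over every completion.

\subsection*{Open questions}

\begin{question}
What happens for $n=3,4$, and over algebraically closed ground fields? For fixed $n$, is every function field in sufficiently many variables $n$-Brauertsch?
\end{question}

\begin{question}
What is the best bound in Theorem \ref{vanishing}? By Proposition \ref{nonzero}, it is at most $2(1+\ell+\dots+\ell^{r-1})+1$.
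\end{question}

\section{A vanishing theorem in top degree}\label{sec-top}

We first prove a relative version of the top-degree case of Kato's conjecture which allows arbitrary singularities. The use of weights follows \cite{Jannsen,KS}, and the use of a general hyperplane follows \cite[Lemma 3.3]{Beilinson}. We then deduce an identity between symbols over a rational function field.

\begin{pg}[Symbols]\label{symbols}
The symbol $[a_1,\dots,a_r]$ is multilinear, and it vanishes if some entry is a norm from $K\otimes_RR'$. Since $-1$ is such a norm, the symbol is alternating, and it vanishes if $\pm a_1\pm\dots\pm a_r=1$ \cite[Lemma 1.3]{Milnor}.

We use the following consequences of the norm residue theorem \cite{Voe11}, for a field $K$ containing a primitive $\ell$th root of unity.
\begin{enumerate}[(a)]
\item The group $\H^i(K)$ is generated by symbols, and $\H^{i+1}(K)\to\H^{i+1}(K,\Q_\ell/\Z_\ell(i))$ is injective.
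\item If $K'/K$ is the cyclic extension defined by $\chi\in\H^1(K)$, then the kernel of $\H^{i+1}(K)\to\H^{i+1}(K')$ is $\chi\cup\H^i(K)$; see \cite[Proposition 5.2]{Voe03b}.
\end{enumerate}
\end{pg}

\begin{proposition}\label{top}
Let $R$ be a base ring and let $P$ be a smooth projective $R$-scheme with a relative strict normal crossings divisor $\Delta=\bigcup\Delta_i$. Let $e\geq1$ and $\gamma\in\H^e(P\setminus\Delta)$. Let $Z\subset P$ be an integral closed subscheme not contained in $\Delta$, and for a set $I$ of indices put $Z_I=Z_0\cap\bigcap_{i\in I}\Delta_i$. Assume that
\begin{enumerate}[(i)]
\item $\dim Z_I\leq e-|I|$ for all $I$, including $I=\emptyset$, and
\item $\chi|_{Z_I}=0$ whenever $|I|=e$.
\end{enumerate}
Then $\chi\cup\gamma$ vanishes at the generic point of $Z$.
\end{proposition}

\begin{proof}
Put $\Lambda=\Q_\ell/\Z_\ell$ and $\mc K=(\mathbf R\iota_*\Lambda(e))|_Z$, where $\iota:P\setminus\Delta\to P$ is the inclusion. By relative purity,
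\[
\mc H^q(\mc K)|_{Z_0}=\bigoplus_{|I|=q}\Lambda(e-q)_{Z_I},
\]
and this is zero for $q>e$ by (i). The class $\chi\cup\gamma$ defines $\theta\in\H^{e+1}(Z,\mc K)$. By \ref{symbols}(a), it is enough to show that $\theta$ vanishes on a dense open subset of $Z$.

\emph{Step 1: reduction to the closed fiber.}
Embed $Z$ in $\P^M_R$. Let $L\subset\P^M_R$ be a hyperplane and let $\jmath$ be the inclusion of its complement. For an $\ell$-primary torsion complex $\mc G$ on $Z$ or $Z_0$, let $\mc G^L$ be the derived tensor product of $\mc G$ with the restriction of $\mathbf R\jmath_*\Z_\ell$. This construction commutes with restriction to $Z_0$, and there is a triangle
\begin{equation}\label{gysin}
\mc G\longrightarrow\mc G^L\longrightarrow\mc G|_L(-1)[-1].
\end{equation}
For $\mc G=(\Z/\ell)_{Z_I}$, the natural map $\mc G^L\to\mathbf R\jmath_*\jmath^*\mc G$ is an isomorphism if $L_0$ lies in a suitable dense open subset of the dual projective space. Indeed, the corresponding statement holds for the universal hyperplane, which is smooth over $\P^M$, and one applies generic base change \cite[Th.\ finitude, 1.9]{SGA45}.

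By restriction and corestriction we may replace $R$ by an unramified extension of degree prime to $\ell$, allowing $Z$ to become reducible. We may therefore choose such an $L$, with $Z\setminus L$ dense in $Z$. By d\'evissage, the map above is also an isomorphism for $(\Z/\ell^\nu)_{Z_I}$ and for $\mc K|_{Z_0}$. Put $U=Z_0\setminus L$ and $U_I=Z_I\setminus L$. Proper base change gives
\[
\H^{e+1}(Z,\mc K^L)=\H^{e+1}(Z_0,\mc K^L)=\H^{e+1}(U,\mc K).
\]
Since $\mc K^L$ agrees with $\mc K$ on $Z\setminus L$, it suffices to prove that $\theta|_U=0$.

\emph{Step 2: points and curves.}
The image of $\theta$ in $\H^1(Z_0,\mc H^e(\mc K))$ comes from a cup product with $\chi$, so it vanishes by (ii). Hence $\theta|_{Z_0}$ lifts to $\H^{e+1}(Z_0,\tau_{\leq e-1}\mc K)$. This lift has an image in $\bigoplus_{|I|=e-1}\H^2(Z_I,\Lambda(1))$.

A proper scheme of dimension at most $1$ over a finite field has trivial Brauer group \cite[Theorem 5.6.1]{CTS}, so $\H^2(Z_I,\Lambda(1))=\Pic(Z_I)\otimes\Lambda$. This group dies on $U_I$, because the Picard group of an affine curve over a finite field is torsion. Therefore $\theta|_U$ lifts to $\H^{e+1}(U,\tau_{\leq e-2}\mc K)$.

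\emph{Step 3: weights.}
It remains to show that $\H^{c+1}(U_I,\Lambda(c))=0$ when $c=e-|I|\geq2$. Write a bar for base change to $\bar\kappa$. The scheme $U_I$ is affine of dimension at most $c$. By Artin vanishing,
\[
\H^{c+1}(U_I,\Lambda(c))=\H^1\bigl(\kappa,\H^c(\bar U_I,\Lambda(c))\bigr),
\]
and $\H^c(\bar U_I,\Lambda(c))$ is a quotient of $\H^c(\bar U_I,\Q_\ell(c))$. The triangle \eqref{gysin} gives an exact sequence
\[
\H^c(\bar Z_I,\Q_\ell)\to\H^c(\bar U_I,\Q_\ell)\to\H^{c-1}(\bar Z_I\cap\bar L,\Q_\ell)(-1).
\]
By \cite[3.3.4]{WeilII}, the middle term has weights at most $c+1<2c$. Thus $\mathrm{Frob}-1$ is bijective on $\H^c(\bar U_I,\Q_\ell(c))$ and surjective on $\H^c(\bar U_I,\Lambda(c))$, as required.
\end{proof}

Fix a monic polynomial $\nu\in R[T]$ of degree $\ell$ which is irreducible over $\kappa$. Then $R'\simeq R[T]/(\nu)$, so the values of $\nu$ are norms.

\begin{proposition}\label{identity}
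Let $R$ be a base ring with fraction field $k$, and let $b_1,\dots,b_N$ be indeterminates. Put
\[
t_i=b_i/\nu(b_i),\qquad z=t_1+\dots+t_N,\qquad\sigma=[t_1/t_N,\dots,t_{N-1}/t_N].
\]
If $f\in R[t_1,\dots,t_N]$ is congruent to $z$ modulo the ideal $(t_it_j:i\neq j)$, then
\[
\sigma\cup(f)=[b_1,\dots,b_N]\quad\text{in }\H^{N+1}(k(b_1,\dots,b_N)).
\]
\end{proposition}

\begin{proof}
By \ref{symbols} we have $\sigma\cup(z/t_N)=0$, and hence
\[
\sigma\cup(z)=\sigma\cup(t_N)=[t_1,\dots,t_N]=[b_1,\dots,b_N].
\]
We must therefore show that $\eta=\sigma\cup(f/z)$ is zero. We use induction on $N$. If $N=1$ then $f=z$, so let $N\geq2$.

\emph{Step 1.} Let $Z^\circ$ be a prime divisor of $\A^N_k$ along which all $b_i$ and $\nu(b_i)$ are units and $f$ vanishes. We claim that $\sigma$ is zero at the generic point of $Z^\circ$.

Let $B=(\P^1_R)^N$ and $M_i=\mathrm{pr}_i^*\mc O(1)$. Write $t_i=\tau_i/\nu_i$, where $\tau_i,\nu_i\in\Gamma(B,M_i^{\otimes\ell})$ are the homogenizations of $b_i$ and $\nu(b_i)$. These two sections have no common zero. The section $\tau_i$ vanishes exactly where $b_i\in\{0,\infty\}$, and the zero scheme of $\nu_i$ is an $R'$-scheme.

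Let $P\to B$ be the bundle of lines in $\bigoplus M_i^{\otimes\ell}$, with homogeneous coordinates $u_i$ and divisors $\Delta_i=\{u_i=0\}$. On $P\setminus\Delta$, the ratio $u_i/u_N$ trivializes $(M_i\otimes M_N^{-1})^{\otimes\ell}$, and so defines a $\mu_\ell$-torsor. Let $\gamma\in\H^{N-1}(P\setminus\Delta)$ be the product of these torsors. Let $Z\subset P$ be the closure of the image of $Z^\circ$ under the rational section $(\tau_1:\dots:\tau_N)$. At the generic point of $Z$ we have
\[
\chi\cup\gamma=\pm[b_1/b_N,\dots,b_{N-1}/b_N]=\pm\sigma.
\]
It is thus enough to check the hypotheses of Proposition \ref{top} with $e=N-1$.

The scheme $Z$ lies in the subscheme $\widetilde B\subset P$ defined by $u_i\tau_j=u_j\tau_i$. The map $\widetilde B\to B$ is an isomorphism away from $\{0,\infty\}^N$, over which its fibers are $\P^{N-1}$. If $|I|=N$ then $Z_I$ is empty, so let $|I|<N$. The part of $Z_I$ over $\{0,\infty\}^N$ has dimension at most $N-1-|I|$. The rest embeds in the faces
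\[
\{b_i\in\{0,\infty\}\text{ for }i\in I\}\subset B_0,
\]
which have dimension $N-|I|$. On such a face, $f$ is a polynomial in the independent functions $t_j$, $j\notin I$, with non-zero linear part. So $f$ is a unit at the generic point of the face, and $Z$ does not contain that point. This proves (i).

Now let $I$ consist of all indices except $j$. On the open subset of $\widetilde B$ where $u_j\nu_1\cdots\nu_N\neq0$, we can write $t_i=v_it_j$ for $i\in I$, with $v_i$ regular and vanishing on $\Delta_i$. By the hypothesis on $f$, we have $f=t_jg$ there, with $g\equiv1$ modulo $(v_i:i\in I)$. The function $g$ vanishes on $Z$. Hence $Z_I$ is contained in $\{\nu_1\cdots\nu_N=0\}$, and $\chi$ vanishes at each of its finitely many points. This proves (ii), and the claim.

\emph{Step 2.} We show that $\eta$ has trivial residue along every prime divisor of $\A^N_k$. Along $\nu(b_i)=0$ this holds because $\chi$ vanishes there. If all $b_i$ and $\nu(b_i)$ are units along the divisor, the residue is the restriction of $\pm\sigma$ multiplied by the order of $f/z$. This is zero by Step 1, applied to $f$ and to $z$.

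There remain the divisors $b_i=0$. Permuting the indices changes $\sigma$ only by a sign, so we may take $i=1$. Then $t_1/t_N$ is a uniformizer and $f/z$ is a unit. Up to sign, the residue is the class $\eta$ attached to $f|_{t_1=0}$ and the variables $b_2,\dots,b_N$. It is zero by induction.

\emph{Step 3.} By homotopy invariance of unramified cohomology, $\eta$ comes from $\H^{N+1}(k)$. Setting $t_1,\dots,t_{N-1}$ equal to zero one after another, the function $f/z$ is a unit at each stage and ends as $1$. By Hensel's lemma it is an $\ell$th power in $k(b_N)((b_{N-1}))\cdots((b_1))$, so $\eta$ dies in this field. Since $\H^{N+1}(k)$ injects into the cohomology of this field, $\eta=0$.
\end{proof}

\section{Proof of the vanishing theorem}

We now prove Theorem \ref{vanishing} by induction on $r$, for all base rings at once. We may assume that $\chi$ is non-zero in $\H^1(K)$, so that $Y'$ is integral. Write $\dv(a_i)=\Nm(G_i)$.

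\begin{pg}[The case $r=1$]
Let $T$ be the norm-one torus of $R'/R$. The line bundle $\mc O(G_1)$, with the trivialization of its norm given by $a_1$, is a $T$-torsor on $Y$. The exact sequence
\[
1\to\G_m\to\mathrm{Res}_{R'/R}\G_m\to T\to1
\]
sends it to a class in $\H^2(Y,\G_m)[\ell]$. This class restricts generically to the cyclic algebra $[a_1]$, up to a unit in $\Z/\ell$.

Since $\dim Y_0\leq1$, the Brauer group of $Y_0$ is trivial, and proper base change gives $\H^2(Y,\mu_\ell)=\Pic(Y_0)/\ell$. The map $\Pic(Y)\to\Pic(Y_0)$ is surjective \cite[21.9.12]{EGA}. Hence $\H^2(Y,\G_m)[\ell]=0$, and $[a_1]=0$.
\end{pg}

From now on $r\geq2$. Replacing $Y$ by its product with a projective space, we may assume that $d=D(r)$. Note that $d\geq r$ and $d-(r-1)=D(r-1)$.

\begin{pg}[Reduction to general position]\label{position}
Let $\mc O(1)$ be ample on $Y$. We choose integers $n_i>0$ and non-zero sections
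\[
h_i\in\Gamma(Y',\mc O(n_i)),\qquad g_i\in\Gamma(Y',\mc O(G_i)(n_i)),
\]
and put $q_i=\Nm(h_i)$ and $p_i=\Nm(g_i)$. Using $a_i$ to trivialize $\Nm\mc O(G_i)$, we regard both as sections of $\mc O_Y(\ell n_i)$. We can arrange that
\begin{equation}\label{proper}
\text{any $j$ of the $2r$ divisors $\dv(p_i)$, $\dv(q_i)$ meet $Y_0$ in dimension at most $d-j$.}
\end{equation}
To do so, choose the sections in the order $h_1,g_1,h_2,\dots$. Each section only has to be non-zero at finitely many points of $Y'$, namely those above the generic points of $Y_0$ and of the intersections already formed. This is possible in every sufficiently large degree. We may replace $h_i$ by a power in order to match the degree needed for $g_i$.

The function $b_i=p_i/q_i$ differs from $a_i$ by a norm. Thus it is enough to prove that $[b_1,\dots,b_r]=0$.

The $b_i$ are algebraically independent over $\Frac R$. Indeed, \eqref{proper} also holds on the generic fiber, by semicontinuity. There the ample divisors $\dv(p_i)$ meet in a non-empty set of pure dimension $d-r$, no component of which lies in any $\dv(q_i)$. So the map to $\A^r$ given by the $b_i$ has a non-empty fiber of dimension $d-r$, and is dominant.
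\end{pg}

\begin{pg}[A fibration]\label{fibration}
Define $t_i$, $z$ and $\sigma$ as in Proposition \ref{identity}, with $N=r$. For $2\leq j\leq r$, let $w_j$ be the $j$th elementary symmetric function of $t_1,\dots,t_r$. The functions $z,w_2,\dots,w_r$ are algebraically independent over $\Frac R$. Let $S$ be the localization of $R[w_2,\dots,w_r]$ at the origin of its closed fiber. Its henselization $S^h$ is a base ring. We claim that
\begin{equation}\label{local}
\sigma\text{ vanishes over }K\otimes_SS^h.
\end{equation}

Let $\widetilde Y$ be the closure of $\Spec K$ in $Y\times_R(\P^1_R)^r\times_R\Spec S$, where the middle coordinates are the $b_i$. It is projective over $S$, and its generic fiber has dimension $d-r+1$. We bound its closed fiber, writing $t_i=\tau_i/\nu_i$ as before. On $\widetilde Y$, the coefficient of $T^{r-j}$ in
\[
\prod_{i=1}^r(\nu_iT+\tau_i)
\]
is $w_j\nu_1\cdots\nu_r$ for $j\geq2$. At a point of the closed fiber, this product is therefore divisible by $T^{r-1}$. Each factor is non-zero, so at least $r-1$ of the $\tau_i$ vanish. In other words, there is an index $j$ such that $b_i\in\{0,\infty\}$ for all $i\neq j$.

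The image of the point in $Y_0$ then lies on $\dv(p_i)$ or $\dv(q_i)$ for each $i\neq j$. It determines $b_j$ unless $p_j$ and $q_j$ both vanish there. By \eqref{proper}, the closed fiber has dimension at most
\[
\max\bigl(d-(r-1),\ d-(r+1)+1\bigr)=d-r+1=D(r-1).
\]

The ring $K\otimes_SS^h$ is the product of the function fields of the irreducible components of $\widetilde Y\otimes_SS^h$. Each component dominates $Y$, and its generic and closed fibers over $S^h$ have dimension $D(r-1)$. Moreover $\sigma=[a_1/a_r,\dots,a_{r-1}/a_r]$, and the divisors of these entries are norms of Cartier divisors. The induction hypothesis gives \eqref{local}.
\end{pg}

\begin{pg}[A norm]
By \eqref{local}, $\sigma$ vanishes over $K\otimes_SS_1$ for some \'etale neighborhood $S_1$ of the closed point of $S$. We may take $S_1$ to be the localization of $E=S[T]/(\varphi)$ at a simple root in $\kappa$ of a monic polynomial $\varphi$. Since $S$ is normal, we may assume that $\varphi$ is irreducible over $\Frac S$. Then $K\otimes_SS_1=K\otimes_SE$ is a finite \'etale $K$-algebra.

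Write $(w)$ for the ideal $(w_2,\dots,w_r)$. The ring $S/(w)=R$ is henselian, so the simple root gives a decomposition $E/(w)\simeq R\times E''$. Let $\varepsilon\in E$ lift the idempotent $(1,0)$, and put
\[
\xi=1+(z-1)\varepsilon\in E[z].
\]
Its norm $\Nm(\xi)\in S[z]$ is congruent to $z$ modulo $(w)$. Choose a common denominator $\delta\in R[w_2,\dots,w_r]$ for its coefficients, normalized so that $\delta\equiv1$ modulo $(w)$. Then
\[
f=\delta^\ell\Nm(\xi)\in R[z,w_2,\dots,w_r]
\]
is also congruent to $z$ modulo $(w)$. In particular $f\neq0$, so $\xi$ is a unit in $K\otimes_SE$.

Each $w_j$ lies in the ideal $(t_it_{i'}:i\neq i')$, so Proposition \ref{identity} applies to $f$. Together with the projection formula, it gives
\[
[b_1,\dots,b_r]=\sigma\cup(f)=\cores_{K\otimes_SE/K}\bigl(\sigma\cup(\xi)\bigr)=0.
\]
This proves Theorem \ref{vanishing}.\qed
\end{pg}

\section{Classes vanishing on all small subvarieties}

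\begin{pg}[Godeaux--Serre varieties]\label{GS}
Let $G=\mu_\ell^r$ and $\delta=1+\ell+\dots+\ell^{r-1}$. Over every sufficiently large finite extension $\kappa$ of $\F_p(\mu_{\ell^2})$, there are a linear action of $G$ on a projective space $\P$ and a smooth complete intersection $\widetilde X\subset\P$ of dimension $2\delta+2$, defined by invariant equations, on which $G$ acts freely \cite[\S20]{Serre}. Put $X=\widetilde X/G$, and let $x_1,\dots,x_r\in\H^1(X)$ be the components of the torsor $\widetilde X\to X$.

By lifting the equations, we can lift $X$ and the $x_i$ to a smooth projective scheme over any discrete valuation ring with residue field $\kappa$.
\end{pg}

The next argument is the Atiyah--Hirzebruch method \cite{AH} in its motivic form. The idea of applying Steenrod operations to geometrically trivial classes over finite fields is due to Scavia and Suzuki \cite{SS22}.

\begin{proposition}\label{nonzero}
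The class $\theta=\chi\cup x_1\cup\dots\cup x_r$ is non-zero at the generic point of $X$.
\end{proposition}

\begin{proof}
Write $\H^{a,b}$ for motivic cohomology with coefficients in $\Z/\ell$, and let $\tau\in\H^{0,1}(\kappa)$ be the chosen root of unity. We regard $\chi$ and the $x_j$ as elements of $\H^{1,1}(X)$, so that $\theta\in\H^{r+1,r+1}(X)$. The Beilinson--Lichtenbaum theorem \cite{Voe11} gives an exact sequence
\[
\H^{r+1,r}(X)\xrightarrow{\ \tau\ }\H^{r+1,r+1}(X)\longrightarrow\H^{r+1}(\kappa(X)).
\]
Suppose that $\theta$ vanishes generically, and write $\theta=\tau\beta$.

Let $Q_i$ be the motivic Milnor operation of bidegree $(2\ell^i-1,\ell^i-1)$ \cite[\S\S12--13]{Voe03a}. Since $\mu_{\ell^2}\subset\kappa$, the $Q_i$ are derivations and $Q_0\tau=0$. For degree reasons they kill $\chi$ and all Chow classes, and $Q_i\tau=0$ for $i>0$. Moreover $Q_ix_j=y_j^{\ell^i}$, where $y_j\in\H^{2,1}(X)$ is the Bockstein of $x_j$.

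Put $Q=Q_{r-1}\cdots Q_0$. The class $Q\beta$ has bidegree $(2\delta+1,\delta)$, so it vanishes because $X$ is smooth. Hence
\[
0=\tau Q\beta=Q\theta=\chi\cdot\sum_{\pi\in\mathfrak S_r}\pm\,y_{\pi(1)}\,y_{\pi(2)}^{\ell}\cdots y_{\pi(r)}^{\ell^{r-1}}.
\]
The \'etale realization of the right-hand side is pulled back from $\H^{2\delta+1}(BG_\kappa)$. It is non-zero there, since $\H^*(BG_\kappa)=\H^*(\kappa)\otimes\H^*(G)$ and the $y_j$ generate a polynomial subring of $\H^*(G)$.

The map $\H^*(BG_\kappa)\to\H^*([\P/G])$ is injective because $\P$ has a $G$-fixed rational point. The map $\H^i([\P/G])\to\H^i(X)$ is injective for $i<\dim X$, by the weak Lefschetz theorem and the Hochschild--Serre spectral sequence. This is a contradiction.
\end{proof}

In proving Theorem \ref{classes} we may replace $k$ by a finite extension. We assume that $\mu_\ell\subset k$ and that the residue fields below are large enough for \ref{GS}.

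\begin{pg}[Proof of Theorem \ref{classes} over finite and $p$-adic fields]
If $k$ is finite, take $\alpha=\theta$. It is generically non-zero by Proposition \ref{nonzero}. It vanishes at any point of dimension at most $D(r)$, by Theorem \ref{vanishing} applied to the closure of that point.

If $k$ is $p$-adic, lift $X$ and $\theta$ to the valuation ring $R$, and let $\alpha$ be the restriction to the generic fiber. For a uniformizer $\pi$, the residue of $\alpha\cup(\pi)$ along the closed fiber is $\pm\theta$. So $\alpha$ is generically non-zero. The closure of a point of the generic fiber is flat over $R$, so Theorem \ref{vanishing} applies as before.\qed
\end{pg}

\begin{pg}[Proof of Theorem \ref{classes} over number fields]
We may assume that $k$ is totally imaginary. Choose a prime $\mathfrak p\nmid\ell$ with residue field $\kappa$, and lift \ref{GS} to the local ring at $\mathfrak p$. Let $X_1$ be the generic fiber and put $x=x_1\cup\dots\cup x_r$. Choose $\chi\in\H^1(k)$ unramified and non-trivial at $\mathfrak p$. Let $C/k$ be an elliptic curve whose minimal regular model at $\mathfrak p$ has a split polygon with at least three sides as its closed fiber.

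We use two results of Kato \cite{Kato}. First, for every finite extension $E/k$,
\[
\H^3_{\nr}(C_E)\xrightarrow{\ \sim\ }\bigoplus_v\H^3_{\nr}(C_{E_v});
\]
see also \cite[Theorem 0.5]{Jannsen}. Second, if the closed fiber at $v\nmid\ell$ is a split polygon, then the double residue at a node identifies $\H^3_{\nr}(C_{E_v})$ with $\H^1(\kappa(v))=\Z/\ell$ \cite[Proposition 5.2]{Kato}.

Let $A\in\H^3_{\nr}(C)$ be a class whose only non-zero component is at $\mathfrak p$. Since $C$ is a curve, $A$ lifts to $\H^3(C)$. Put
\[
X=C\times X_1,\qquad\alpha=A\cup x\in\H^{r+3}(X).
\]
A double residue of $\alpha$ is a non-zero multiple of $\theta$, so $\alpha$ is generically non-zero.

Let $y\in X$ be a point of dimension at most $D(r)$, with residue field $K$. If $y$ maps to a closed point of $C$, then $\alpha|_y=0$, because $k$ has cohomological dimension $2$. So assume that $k(C)\subset K$. Apply Theorem \ref{vanishing} over the henselian local ring at $\mathfrak p$ to the components of the closure of $y$. We find that $\chi\cup x$ vanishes over $K\otimes_kE$, for some finite extension $E/k$ having a place $v$ with $E_v=k_{\mathfrak p}$.

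Let $A_E\in\H^3_{\nr}(C_E)$ agree with $A$ at $v$ and be zero at all other places. Comparing local components shows that $\cores(A_E)=A$. It also shows that $A_E$ dies over the extension of $E$ defined by $\chi$, since this extension is inert at $v$ and so kills $\H^1(\kappa)$. By \ref{symbols}(b), $A_E=\chi\cup\beta$ for some $\beta\in\H^2(E(C))$. Therefore
\[
\alpha|_y=\cores_{K\otimes_kE/K}(\chi\cup\beta\cup x)=0.
\]
This completes the proof of Theorem \ref{classes}.\qed
\end{pg}

\begin{pg}[Proof of Theorem \ref{main}(1) and Corollary \ref{hasse}]
Take $(X,\alpha)$ as in Theorem \ref{classes}. Among the points where $\alpha$ is non-zero, choose one, $y$, of smallest dimension $m+1$. Then $m\geq D(r)$. We have $D(n-1)\geq n+1$ for $n\geq5$, and $D(n-3)\geq n+1$ for $n\geq8$.

The field $K=\kappa(y)$ is the function field of a smooth connected curve $S$ over $k(t_1,\dots,t_m)$. After shrinking $S$, the point $y$ extends to a morphism $S\to X$. Closed points of $S$ map to points of dimension at most $m$. Thus $\alpha|_S$ is non-zero at the generic point and zero at every closed point, which proves Theorem \ref{main}(1).

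A non-trivial valuation of $K/k$ has a center on $\overline{\{y\}}$ different from $y$. So $\alpha$ vanishes on its residue field, and hence on its henselian valuation ring. This proves Corollary \ref{hasse}.\qed
\end{pg}

\section{Applications to \texorpdfstring{$n$}{n}-Hilbertian fields}

To prove Theorem \ref{main}(2), we extend Theorem \ref{vanishing} to symbols with additional, arbitrary entries. In this section $R=\kappa$ is a finite field.

\begin{proposition}\label{ideal}
Let $X$ be an integral projective $\kappa$-scheme of dimension $d$ with function field $K$. Suppose that the divisors of $a_1,\dots,a_r\in K^\times$ are norms of Cartier divisors on $X'$. If $j\geq2$ and $d\leq D(r)+j-1$, then
\[
[a_1,\dots,a_r]\cup\H^j(K)=0.
\]
\end{proposition}

\begin{pg}[Classes of top degree]\label{flags}
Let $L$ be a function field in $j$ variables over $\kappa$. A \emph{flag} is a valuation $v$ of $L$ with value group $\Z^j$, ordered lexicographically. Iterated residues give a map $\inv_v:\H^{j+1}(L)\to\Z/\ell$, and $\inv_v\circ\cores=\sum_{v'|v}\inv_{v'}$ for finite extensions.

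By Gabber's theorem \cite{ILO}, after an extension of degree prime to $\ell$ there is a smooth projective model $V$ of $L$, dominating any given model, on which a given class is unramified outside a strict normal crossings divisor $\Delta$. We use the following facts.
\begin{enumerate}[(a)]
\item A class in $\H^{j+1}(L)$ is determined by its invariants at all flags.
\item Iterated residues identify the classes in $\H^{j+1}(L)$ unramified outside $\Delta$ with the families $(m_x)$ in $\Z/\ell$, indexed by the $0$-dimensional strata of $\Delta$, whose signed sum along each $1$-dimensional stratum is zero.
\item Such a class vanishes over $\Frac\mc O^h_{V,x}$, unless $x$ is the generic point of a stratum along which its iterated residue is non-zero.
\end{enumerate}
Here (a) and (b) follow from Kato's conjecture \cite[Theorem 8.1 and \S2]{KS}: for (a) use induction on $j$, and for (b) apply the conjecture to all strata. For (c), note that the class is locally a combination of symbols in the equations of $\Delta$, with coefficients in $\H^*(\kappa(x))$, and that $\kappa(x)$ has cohomological dimension at most $\dim x+1$.
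\end{pg}

\begin{proof}[Proof of Proposition \ref{ideal}]
By \ref{symbols}(a), it suffices to show that $(a_1)\cup\dots\cup(a_r)\cup A=0$ for $A=[c_1,\dots,c_j]$ with $c_i\in K^\times$. We regard $A$ as a class over $F=\kappa(c_1,\dots,c_j)$. We may assume that it is non-zero, so that $F$ has transcendence degree $j$.

\emph{Step 1: a fibration.}
By flattening \cite[5.2.2]{RG}, choose a projective model $T$ of $F$ such that the closure of $\Spec K$ in $X\times T$ is flat over $T$. Consider the valuations of $F$ whose residue field has transcendence degree at most $1$ and whose henselization does not kill $A$. Let $\Sigma\subset T$ be the set of their centers. It is non-empty by \ref{flags}(a), and its points have dimension at most $1$. It is finite by \ref{flags}(c), applied on an alteration of $T$ of degree prime to $\ell$.

Choose sections $f_1,\dots,f_j$ of an ample line bundle on $T$ such that $f_1$ is non-zero at each point of $\Sigma$, while $f_2,\dots,f_j$ vanish on $\Sigma$ and cut out a set of dimension at most $1$. Put $w_i=f_i/f_1$. The closure of the graph of $(w_2,\dots,w_j)$ has a non-empty fiber of dimension at most $1$ over the origin, so the $w_i$ are algebraically independent.

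Let $S$ be the local ring of $\kappa[w_2,\dots,w_j]$ at the origin. By flatness, the closure of $\Spec K$ in $X\times T\times\Spec S$ has generic and closed fibers of dimension $d-j+1\leq D(r)$. As in \ref{fibration}, Theorem \ref{vanishing} shows that
\begin{equation}\label{dies}
[a_1,\dots,a_r]\text{ vanishes over }K\otimes_SE
\end{equation}
for some finite extension $E$ of $\Frac S$ inside $\Frac S^h$. Let $W$ be the normalization of $\P^{j-1}$ in $E$. The inclusion in $\Frac S^h$ singles out a rational point $o\in W$ above the origin, at which $W\to\P^{j-1}$ is \'etale.

\emph{Step 2: cutting off $A$.}
Let $L$ be a field factor of $F\otimes_SE$. We claim that there is a class $A_L\in\H^{j+1}(L)$ such that, for every flag $v$,
\[
\inv_v(A_L)=\begin{cases}\inv_v(A)&\text{if the center of $v$ on $W$ is $o$,}\\0&\text{otherwise.}\end{cases}
\]
By corestriction, we may replace $L$ by an extension of degree prime to $\ell$. Choose $(V,\Delta)$ for the class $A$ as in \ref{flags}, with a morphism $V\to W$, and let $(m_x)$ be the family attached to $A$.

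Suppose that a $1$-dimensional stratum contains a point with $m_x\neq0$. Then the iterated residue of $A$ along this stratum is non-zero. The corresponding valuation therefore has its center on $T$ in $\Sigma$, so the $w_i$ vanish on the stratum. Hence the stratum is contracted to a single point of $W$.

It follows that the relations in \ref{flags}(b) still hold if we replace $m_x$ by $0$ for all $x$ not lying over $o$. The resulting class $A_L$ has the required invariants by \ref{flags}(c), applied to $A_L$ and to $A-A_L$.

\emph{Step 3: conclusion.}
A flag of $F$ which dominates $S$ has exactly one extension to $F\otimes_SE$ centered at $o$, and this extension has local degree $1$. A flag which does not dominate $S$ has no such extension, and the invariant of $A$ there is zero. By \ref{flags}(a),
\[
A=\sum_L\cores_{L/F}(A_L).
\]

If $\inv_v(A_L)\neq0$, then $\inv_v(A)\neq0$, so $\chi$ is non-trivial on the residue field of $v$. The constant field extension defined by $\chi$ multiplies such an invariant by $\ell$. By \ref{flags}(a) this extension kills $A_L$, so $A_L=\chi\cup\beta_L$ by \ref{symbols}(b). The projection formula and \eqref{dies} now give
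\[
(a_1)\cup\dots\cup(a_r)\cup A=\pm\sum_L\cores_{K\otimes_FL/K}\bigl([a_1,\dots,a_r]\cup\beta_L\bigr)=0.\qedhere
\]
\end{proof}

\begin{pg}[Proof of Theorem \ref{main}(2)]
Choose $\ell\neq p$, and choose $r$ with $D(r)-r-2\geq c$. Let $X$ and $\theta$ be as in Proposition \ref{nonzero}, and put $F=\kappa(X)$ and $d=\dim X$. By Theorem \ref{vanishing}, $d>D(r)$. Choose $i\geq0$ maximal such that
\[
\gamma=\theta\cup(c_1)\cup\dots\cup(c_i)\neq0\quad\text{in }\H^{r+i+1}(F)
\]
for some $c_1,\dots,c_i\in F^\times$. By Proposition \ref{ideal}, $i\leq d-D(r)$.

Put $n=r+i+2$, so that $d\geq n+c$. The class $\gamma\cup(t)\in\H^n(\P^1_F\setminus\{0,\infty\})$ has residue $\pm\gamma$ at $t=0$, so it is non-zero at the generic point. By the maximality of $i$, its value $\gamma\cup(a)$ is zero for every $a\in F^\times$. Hence $F$ is not $n$-Hilbertian.\qed
\end{pg}

\begin{thebibliography}{SGA4$\frac12$}

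\bibitem[AH62]{AH} M. F. Atiyah and F. Hirzebruch, \emph{Analytic cycles on complex manifolds}, Topology \textbf{1} (1962), 25--45.

\bibitem[AS17]{AS} A. Auel and V. Suresh, \emph{Failure of the local-global principle for isotropy of quadratic forms over function fields}, arXiv:1709.03707.

\bibitem[Bei87]{Beilinson} A. Beilinson, \emph{On the derived category of perverse sheaves}, in: $K$-theory, arithmetic and geometry, Lecture Notes in Math. 1289, Springer, 1987, 27--41.

\bibitem[CTK13]{CTK} J.-L. Colliot-Th\'el\`ene and B. Kahn, \emph{Cycles de codimension $2$ et $H^3$ non ramifi\'e pour les vari\'et\'es sur les corps finis}, J. K-Theory \textbf{11} (2013), 1--53.

\bibitem[CTS21]{CTS} J.-L. Colliot-Th\'el\`ene and A. N. Skorobogatov, \emph{The Brauer--Grothendieck group}, Springer, 2021.

\bibitem[Del80]{WeilII} P. Deligne, \emph{La conjecture de Weil. II}, Publ. Math. IH\'ES \textbf{52} (1980), 137--252.

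\bibitem[EGA]{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie}, Publ. Math. IH\'ES \textbf{32} (1967).

\bibitem[FSS92]{FSS} B. Fein, D. Saltman and M. Schacher, \emph{Brauer-Hilbertian fields}, Trans. Amer. Math. Soc. \textbf{334} (1992), 915--928.

\bibitem[Gab02]{Gabber} O. Gabber, appendix to J.-L. Colliot-Th\'el\`ene, \emph{Exposant et indice d'alg\`ebres simples centrales non ramifi\'ees}, Enseign. Math. \textbf{48} (2002), 127--146.

\bibitem[ILO14]{ILO} L. Illusie, Y. Laszlo and F. Orgogozo (eds.), \emph{Travaux de Gabber sur l'uniformisation locale et la cohomologie \'etale des sch\'emas quasi-excellents}, Ast\'erisque 363--364 (2014), Expos\'e X.

\bibitem[Jan16]{Jannsen} U. Jannsen, \emph{Hasse principles for higher-dimensional fields}, Ann. of Math. \textbf{183} (2016), 1--71; numbering as in arXiv:0910.2803.

\bibitem[Kat86]{Kato} K. Kato, \emph{A Hasse principle for two dimensional global fields}, J. reine angew. Math. \textbf{366} (1986), 142--183.

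\bibitem[KS12]{KS} M. Kerz and S. Saito, \emph{Cohomological Hasse principle and motivic cohomology for arithmetic schemes}, Publ. Math. IH\'ES \textbf{115} (2012), 123--183.

\bibitem[KLS23]{KLS} D. Krashen, M. Lieblich and M. Shin, \emph{Brauertsch fields}, arXiv:2305.06464.

\bibitem[Mil70]{Milnor} J. Milnor, \emph{Algebraic $K$-theory and quadratic forms}, Invent. Math. \textbf{9} (1970), 318--344.

\bibitem[Pir11]{Pirutka} A. Pirutka, \emph{Sur le groupe de Chow de codimension deux des vari\'et\'es sur les corps finis}, Algebra Number Theory \textbf{5} (2011), 803--817.

\bibitem[RG71]{RG} M. Raynaud and L. Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. \textbf{13} (1971), 1--89.

\bibitem[SS22]{SS22} F. Scavia and F. Suzuki, \emph{Non-algebraic geometrically trivial cohomology classes over finite fields}, arXiv:2206.12732.

\bibitem[SS26]{SS26} F. Scavia and F. Suzuki, \emph{Vanishing of degree $3$ unramified cohomology over finite fields}, arXiv:2609.36188.

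\bibitem[Ser58]{Serre} J.-P. Serre, \emph{Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$}, Symposium internacional de topolog\'ia algebraica, Mexico City, 1958, 24--53.

\bibitem[SGA4$\frac12$]{SGA45} P. Deligne, \emph{Cohomologie \'etale}, Lecture Notes in Math. 569, Springer, 1977.

\bibitem[Voe03a]{Voe03a} V. Voevodsky, \emph{Reduced power operations in motivic cohomology}, Publ. Math. IH\'ES \textbf{98} (2003), 1--57.

\bibitem[Voe03b]{Voe03b} V. Voevodsky, \emph{Motivic cohomology with $\Z/2$-coefficients}, Publ. Math. IH\'ES \textbf{98} (2003), 59--104.

\bibitem[Voe11]{Voe11} V. Voevodsky, \emph{On motivic cohomology with $\Z/l$-coefficients}, Ann. of Math. \textbf{174} (2011), 401--438.

\end{thebibliography}

\end{document}
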